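\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The Freitas--Siksek Irreducibility Criterion]{A Short Proof of the Freitas--Siksek Irreducibility Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
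Let $E$ be an elliptic curve over a totally real Galois number field.
Freitas and Siksek gave a criterion for the mod $p$ representation of $E$ to
be irreducible, in terms of the units of the field and one prime of good
reduction. We give a short proof from textbook results. In the reducible case,
the twelfth powers of the two diagonal characters have coprime conductors,
and the criterion follows from this by Artin reciprocity and the Chinese
Remainder Theorem. The proof needs neither local class field theory nor the
description of the action of tame inertia at $p$.
\end{abstract}

\maketitle

\section{Introduction}
Level lowering can be applied to the Frey curve of a Diophantine equation only
once its mod $p$ representation is known to be irreducible. Over $\Q$ this is
supplied by Mazur's isogeny theorem \cite{Mazur}. Over totally real fields a
common substitute is a criterion of Freitas and Siksek \cite{FS}, which builds
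on work of Momose \cite{Momose}, Kraus \cite{KrausQuad}, \cite{KrausIrred} and
David \cite{David}. This note gives a simpler proof of that criterion.

\bigskip

For an elliptic curve $E$ over a number field $K$, denote by
$\overline{\rho}_{E,p}$ the representation of $G_K=\Gal(\overline{K}/K)$ on
$E[p]$. At a prime $\fq$ of good reduction, Frobenius has characteristic
polynomial
\[
P_\fq(X)=X^2-a_\fq(E)X+\Norm(\fq).
\]

\begin{thm}[Freitas and Siksek {\cite[Theorem 1]{FS}}]\label{thm:main}
Suppose $K/\Q$ is totally real and Galois, with group $G$ of order $d$, and let
$\epsilon_1,\dots,\epsilon_{d-1}$ be a system of fundamental units of $K$.
For $\bs=(s_\tau)\in\{0,12\}^G$ put
\[
\cN_\bs(\alpha)=\prod_{\tau\in G}\tau(\alpha)^{s_\tau},
\qquad
A_\bs=\Norm\Bigl(\,\sum_{i=1}^{d-1}\bigl(\cN_\bs(\epsilon_i)-1\bigr)\OO_K\Bigr),
\]
and put $B=\lcm\{A_\bs : \bs \text{ is not constant}\}$. Take a prime
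$p\nmid B$ that is unramified in $K$, with $p=11$ or $p\ge 17$, and an elliptic
curve $E/K$ that is semistable at every prime above $p$. If
$\overline{\rho}_{E,p}$ is reducible, then
\begin{equation}\label{eqn:res}
p\mid\Res(\,P_\fq(X)\,,\,X^{12r}-1\,)
\end{equation}
for every prime $\fq\nmid p$ of good reduction and every $r\ge 1$ for which
$\fq^r$ is principal.
\end{thm}

Let $\lambda$, $\lambda'$ be the diagonal characters of
$\overline{\rho}_{E,p}$. The proof in \cite{FS} quotes from \cite{David} a
formula, due to Momose \cite[Lemma 1]{Momose}, for the values of $\lambda^{12}$
on principal ideals. Most of the work lies in this formula. The accounts by
David \cite[Sections 1 and 2]{David}, Billerey \cite[Section 2]{Billerey} and
Banwait and Derickx \cite[Sections 2 and 3.1]{BD} reach it in three steps.
\begin{enumerate}
\item[(i)] Show that $\lambda^{12}$ is unramified away from $p$.
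\item[(ii)] Identify $\lambda^{12}$ on the inertia group at each $\fp\mid p$,
according to the reduction type, using the description of the tame inertia
action in \cite[Section 1]{Serre}.
\item[(iii)] Evaluate the local reciprocity map on the units of each $K_\fp$,
and insert the results into the id\`elic product formula.
\end{enumerate}

We replace (i) and (ii) by one weaker statement, Lemma~\ref{lem:local}:
\emph{$\lambda^{12}$ and $\lambda'^{12}$ never ramify at the same prime}. Its
proof treats the primes above $p$ together with all the others, and uses no
formal groups or fundamental characters. Step (iii) is replaced by the
following observation. Given a unit $\epsilon$, choose $\alpha$ congruent to
$\epsilon$ modulo the conductor of $\lambda^{12}$, and to $1$ modulo that of
$\lambda'^{12}$. Both characters are trivial on the ideal $\alpha\OO_K$, and
hence so is their product. This says that $\Norm(\alpha)^{12}\equiv 1\pmod p$,
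which is exactly the congruence for $\cN_\bs(\epsilon)$ that the theorem
requires.

The ingredients have a long history. The use of units to bound $p$ is taken from
\cite{KrausQuad} and \cite{FS}. In the semistable case, the fact that a prime
above $p$ divides at most one of the two conductors appears over $\Q$ in
\cite[Section 5.4]{Serre} and over quadratic fields in
\cite[Lemme 1]{KrausQuad}. It is combined with ray class groups in
\cite[Section 6]{FSquad}, though there the characters are still identified on
inertia when both ramify above $p$. In Lemma~\ref{lem:local}, the action of
inertia through automorphisms of the reduced curve is due to Serre and Tate
\cite[Section 2]{ST}, and the estimate with the division polynomial is the
classical one for denominators of torsion points (cf.\ \cite{Cassels}).
Auxiliary elements like $\alpha$ occur in Hasse's global definition of the norm
residue symbol \cite{Hasse}. Our contribution is to apply both characters to
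the same $\alpha$, so that neither has to be computed locally.

\bigskip

The uniform bound of \cite{FS} also comes out of this proof, by the deduction
given there.

\begin{thm}[Freitas and Siksek {\cite[Theorem 2]{FS}}]\label{thm:2}
Let $K$, $p$, $E$ be as in Theorem~\ref{thm:main}, with
$\overline{\rho}_{E,p}$ reducible, and let $h$ be the class number of $K$. Then
$p<(1+3^{6dh})^2$.
\end{thm}

\section{Preliminaries}
The following notation is in force for the rest of the paper.

\medskip
\begin{tabular}{lll}
$K$ & $\quad$ & a number field,\\
$p$ & & an odd prime, unramified in $K$,\\
$E$ & & an elliptic curve over $K$, semistable above $p$,\\
$C$ & & a $G_K$-stable subgroup of $E[p]$ of order $p$,\\
$\lambda$, $\lambda'$ & & the characters of $G_K$ acting on $C$ and on $E[p]/C$,\\
$\theta$, $\theta'$ & & the characters $\lambda^{12}$ and $\lambda'^{12}$,\\
$\sigma_\fl$ & & a Frobenius element at a finite prime $\fl$ of $K$.
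\end{tabular}

\medskip

By the Weil pairing, $\lambda\lambda'$ is the mod $p$ cyclotomic character.
Thus $\theta\theta'$ is unramified at every $\fl\nmid p$, and
\begin{equation}\label{eqn:det}
\theta(\sigma_\fl)\,\theta'(\sigma_\fl)\equiv\Norm(\fl)^{12}\pmod p.
\end{equation}
As $12$ is even, $\theta$ and $\theta'$ are unramified at the infinite places.

From class field theory we need only the reciprocity law for ideals.

\begin{prop}[Artin; see {\cite[Theorem 8.2]{Cox}}]\label{prop:artin}
Let $\fm$ be a non-zero ideal of $\OO_K$, and $\psi:G_K\rightarrow\F_p^*$ a
continuous character, unramified at the infinite places and at all
$\fl\nmid\fm$. Extend $\psi(\fl)=\psi(\sigma_\fl)$ multiplicatively to the
ideals coprime to $\fm$. If $n$ is large enough, then $\psi(\alpha\OO_K)=1$ for
all non-zero $\alpha\in\OO_K$ with $\alpha\equiv 1\pmod{\fm^n}$. In particular,
if $\fm=\OO_K$ then $\psi$ is trivial on all principal ideals.
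\end{prop}

We also need four standard facts about elliptic curves. Let $F$ be the
completion of $K$ at a finite prime, and $\upsilon$ the valuation on
$\overline{F}$ with $\upsilon(F^*)=\Z$. By a \textbf{good model} we mean a
Weierstrass equation over a finite extension of $F$, with integral coefficients
and unit discriminant.
\begin{enumerate}
\item[(a)] If $\upsilon(j(E))<0$, there is an isomorphism
$E(\overline{F})\cong\overline{F}^*/q^\Z$, where $q\in F^*$ and
$\upsilon(q)>0$, which is Galois equivariant over an extension of $F$ of degree
at most $2$ (Tate; see \cite[Theorem C.14.1]{Silverman}).
\item[(b)] If $\upsilon(j(E))\ge 0$, then $E$ has a good model. Reduction of
points on a good model is a homomorphism. An isomorphism between good models is
an invertible integral change of variables, and so reduces to an isomorphism
\cite[Propositions VII.5.5, VII.2.1, VII.1.3]{Silverman}.
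\item[(c)] Every automorphism $g$ of an elliptic curve, in any characteristic,
satisfies $g^{12}=1$. Indeed, $g$ is a root of unity of degree at most $2$ over
$\Q$, so its order is $1$, $2$, $3$, $4$ or $6$
\cite[Sections III.9 and III.10]{Silverman}.
\item[(d)] The $p$-division polynomial $p\prod(X-x(P))$ of an integral
Weierstrass equation has integral coefficients
\cite[Exercise 3.7]{Silverman}. The product is over the pairs $\pm P$ of points
of order $p$.
\end{enumerate}

\section{The two conductors are coprime}

\begin{lem}\label{lem:local}
At every finite prime $\fl$ of $K$, at least one of $\theta$, $\theta'$ is
unramified.
\end{lem}
\begin{proof}
Let $F=K_\fl$, embed $\overline{K}$ in $\overline{F}$, and let
$I\subset\Gal(\overline{F}/F)$ be the inertia group. It is enough to find a
non-zero homomorphism $f$ from $E[p]$ to some abelian group such that
\begin{equation}\label{eqn:inv}
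f(\sigma^{12}P)=f(P)\qquad\text{for all $\sigma\in I$ and $P\in E[p]$.}
\end{equation}
For such an $f$ is either injective on $C$, or vanishes on $C$ and is injective
on $E[p]/C$. By \eqref{eqn:inv}, $\theta$ is trivial on $I$ in the first case,
and $\theta'$ is trivial on $I$ in the second.

Suppose $\upsilon(j(E))<0$. Using (a), let $f$ be the map
\[
E[p]\hookrightarrow\overline{F}^*/q^\Z\xrightarrow{\ \upsilon\ }\Q/\upsilon(q)\Z.
\]
It is non-zero at $q^{1/p}$. It satisfies \eqref{eqn:inv} because $\sigma^2$
commutes with the first arrow and preserves $\upsilon$.

Suppose $\upsilon(j(E))\ge 0$. Using (b), choose an isomorphism
$\phi:E\rightarrow W$ onto a good model. If $\fl\mid p$, then semistability
forces $E$ to have good reduction, and we choose $W$ and $\phi$ defined over
$F$. Let $f(P)$ be the reduction of $\phi(P)$, a point of the reduced curve
$\widetilde{W}$. For $\sigma\in I$, the conjugate $W^\sigma$ is a good model
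with the same reduction $\widetilde{W}$. Hence the isomorphism
$\gamma=\phi\circ(\phi^\sigma)^{-1}:W^\sigma\rightarrow W$ reduces to an
automorphism $g$ of $\widetilde{W}$. Now
$\phi(\sigma P)=\gamma(\sigma(\phi(P)))$, and $\sigma(\phi(P))$ has the same
reduction as $\phi(P)$. Thus $f(\sigma P)=g(f(P))$ for all $P$, and
\eqref{eqn:inv} follows from (c).

It remains to see that this $f$ is non-zero. Write $x(P)$ for the
$x$-coordinate of $\phi(P)$, and let $\xi$ be the product of the $x(P)$ over
the pairs $\pm P$ of non-zero points of $C$. If $f=0$, then $\upsilon(x(P))<0$
for every $P$ of order $p$. The constant term of the polynomial in (d) is
integral, and $C\ne E[p]$, so
\[
\upsilon(p)\;\ge\sum_{\pm P\in E[p]\setminus\{0\}}-\upsilon(x(P))
\;>\;-\upsilon(\xi)\;>\;0.
\]
In particular $\fl\mid p$. Then $\upsilon(p)=1$, as $p$ is unramified. Also
$\xi\in F$, as $\phi$ is defined over $F$ and $C$ is Galois stable. So
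$-\upsilon(\xi)$ is an integer strictly between $0$ and $1$, which is absurd.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
As $\overline{\rho}_{E,p}$ is reducible, a subgroup $C$ as above exists. Write
$p\OO_K=\fa\fb$, where $\fa$ is the product of the primes above $p$ at which
$\theta$ ramifies, and $\fb$ is the product of the other primes above $p$. By
Lemma~\ref{lem:local}, $\theta'$ is unramified at the primes dividing $\fa$. At
a prime $\fl\nmid p$, one of $\theta$, $\theta'$ is unramified and so is their
product, hence both are. Therefore Proposition~\ref{prop:artin} applies to
$\theta$ with $\fm=\fa$, and to $\theta'$ with $\fm=\fb$. Take $n\ge 1$ large
enough for both.

Fix a prime $\fp_0\mid p$, and define $\bs\in\{0,12\}^G$ by
\[
s_\tau=12\quad\text{if $\tau^{-1}(\fp_0)\mid\fa$},
\qquad\qquad
s_\tau=0\quad\text{if $\tau^{-1}(\fp_0)\mid\fb$}.
\]
Let $\epsilon$ be a unit. By the Chinese Remainder Theorem there is some
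$\alpha\in\OO_K$, necessarily coprime to $p$, with
\begin{equation}\label{eqn:crt}
\alpha\equiv\epsilon\pmod{\fa^n},\qquad\alpha\equiv 1\pmod{\fb^n}.
\end{equation}
The ideal $\alpha\OO_K$ is generated by $\alpha/\epsilon\equiv 1\pmod{\fa^n}$,
so $\theta(\alpha\OO_K)=1$. It is also generated by
$\alpha\equiv 1\pmod{\fb^n}$, so $\theta'(\alpha\OO_K)=1$. Multiplying these and
using \eqref{eqn:det} gives $\Norm(\alpha)^{12}\equiv 1\pmod p$. By
\eqref{eqn:crt} we have
$\tau(\alpha)^{12}\equiv\tau(\epsilon)^{s_\tau}\pmod{\fp_0}$ for each
$\tau\in G$, and so
\[
\cN_\bs(\epsilon)\equiv\prod_{\tau\in G}\tau(\alpha)^{12}
=\Norm(\alpha)^{12}\equiv 1\pmod{\fp_0}.
\]
Taking $\epsilon=\epsilon_1,\dots,\epsilon_{d-1}$ shows that $p\mid A_\bs$. As
$p\nmid B$, the sequence $\bs$ is constant. Since $G$ permutes the primes above
$p$ transitively, this means that $\fa=\OO_K$ or $\fb=\OO_K$.

Let $\mu=\lambda$ in the first case and $\mu=\lambda'$ in the second. Then
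$\mu^{12}$ is everywhere unramified, so by Proposition~\ref{prop:artin} it is
trivial on the principal ideal $\fq^r$. In other words,
$\mu(\sigma_\fq)^{12r}=1$. But $\mu(\sigma_\fq)$ is an eigenvalue of
$\overline{\rho}_{E,p}(\sigma_\fq)$, whose characteristic polynomial is
$P_\fq(X)$ modulo $p$. The monic polynomials $P_\fq(X)$ and $X^{12r}-1$
therefore have a common root in $\F_p$, which proves \eqref{eqn:res}. \qed

\bigskip

\noindent\textbf{Remark.}
As noted in \cite{FS}, neither $B$ nor the resultant vanishes. By Dirichlet's
unit theorem, the vectors $(\log\lvert\tau(\epsilon_i)\rvert)_{\tau\in G}$ span
the hyperplane $\sum x_\tau=0$ in $\R^G$. If $A_\bs=0$, then $\bs$ is orthogonal
to all of them, and so is constant. The resultant is non-zero because, by
Hasse's theorem, the complex roots of $P_\fq(X)$ have absolute value
$\Norm(\fq)^{1/2}>1$.

\section{Proof of Theorem~\ref{thm:2}}
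Here we follow \cite{FS}. The character $\mu^{12}$ of Section~\ref{sec:main} is
trivial on principal ideals, and its image is generated by its values at
Frobenius elements, so its order divides $h$. The fixed field $L$ of $\ker\mu$
thus satisfies $[L:\Q]\le 12dh$. One of the curves $E$, $E/C$ has an
$L$-rational point of order $p$. Oesterl\'e's form of Merel's theorem
\cite[Appendix A]{DKSS} states that a point of prime order $p$ on an elliptic
curve over a number field of degree $D$ has $p\le(1+3^{D/2})^2$. Hence
$p\le(1+3^{6dh})^2$, and the inequality is strict because $p$ is not a square.
\qed

\end{document}
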